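\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\head}[1]{\medskip\noindent\textit{\textbf{#1}}}
\newcommand{\Nl}{N_{\mathrm{left}}}
\newcommand{\Nr}{N_{\mathrm{right}}}
\newcommand{\Nc}{N_{\mathrm{cert}}}

\begin{document}
\title{Robust communication by weighted voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sender and a receiver communicate through a network of intermediaries. One
intermediary may deviate at each stage, and it need not always be the same one.
A theorem of Laclau, Renou and Venel states that all equilibrium outcomes of
direct communication can be implemented despite such deviations exactly when two
disjoint paths join the sender to the receiver. We give a short, self-contained
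proof. After the first stage, every player repeats a single forwarding rule, and
the receiver takes one weighted vote at the end. The analysis consists of a
one-time authentication argument and three counting inequalities. The number of
stages is linear, rather than quadratic, in the length of the paths.
\end{abstract}

\maketitle

\section{Introduction}

A report in an organization usually passes through several hands before it
reaches the person who acts on it, and anyone along the way may prefer it to say
something else. Which reporting structures are as good as a direct conversation?
Laclau, Renou and Venel (2020), henceforth LRV, answer that two disjoint reporting
lines are necessary and sufficient. This holds whatever the intermediaries want,
and even if a different intermediary misbehaves at each stage. The purpose of
this paper is to prove their theorem more simply.

To see the difficulty, let the first intermediary on each line send $Q$ copies of
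the message towards the receiver, one per stage. Call these copies
\emph{ballots}. When $Q$ is large, this takes roughly $Q$ stages. Each deviation
spoils one ballot, so roughly half of the $2Q$ ballots may be false. A majority
vote fails, but only just.

We break the tie as follows. The receiver sends a stream of random keys up the
left line. The sender uses them to certify the ballots going down the right line.
An intermediary who alters a key is overheard by the player who gave it to him,
and the ballot he sends at that stage is made blank. The receiver gives two points
to a left ballot, three to a certified right ballot and one to any other right
ballot. The true message then starts with a lead of $5Q$ points, and $d$
deviations reduce this lead by at most $4d$. Since $d$ is at most roughly $Q$, the
true message wins.

By comparison, LRV move the message forward one node at a time, in blocks of
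stages. They need rules for issuing accusations, routing them, discarding
conflicting ones and re-sending delayed ones, as well as a decoding rule at every
node and an induction over blocks. None of these is needed here. If the two paths
have $n$ nodes in all, our protocol lasts $5n-4$ stages. Theirs lasts
$1+(n-3)(2n-3)$, which is more as soon as $n\geq 6$.

\head{Related literature.} The model and both theorems below are due to LRV. We
also take from them the opening broadcast to the sender's two neighbors, the use
of continuously distributed keys, the deduction of Theorem \ref{th1} from Theorem
\ref{th2}, and the idea of the necessity argument, which they sketch. We use none
of their lemmas. Our comparisons refer to their arXiv text; we have not consulted
the full text of the journal version (Laclau, Renou and Venel, 2024).

The ingredients of our protocol come from computer science. The certificate is
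the one-time authentication code of Gilbert, MacWilliams and Sloane (1974) and
Wegman and Carter (1981). The closest construction is that of Franklin and Wright
(2000). Working with broadcasts to neighbors and a \emph{fixed} set of faulty
nodes, they authenticate a message sent on one path with keys carried on another.
Renault and Tomala (2008) extend their analysis to general networks, and Desmedt
and Wang (2002) let the receiver supply keys through feedback channels. Listening
to a neighbor to check his forwarding is the ``watchdog'' of Marti et al.\ (2000).
That a key is useless to a forger who gets it too late is the principle behind
Perrig et al.\ (2000). Faults that move over time appear in Ostrovsky and Yung
(1991), and repetition followed by a vote is a standard remedy for transient
faults. What we add is a combination of these tools for which a single count
settles the problem.

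\section{Robust communication}

\subsection{The problem}
We recall the model of LRV. Sets of states, messages and actions are complete
separable metric spaces, and all maps and kernels are Borel measurable. A sender
$S$ observes a state $\omega\in\Omega$, drawn from a common prior. A receiver $R$
chooses an action $a\in A$. Player $i$ gets $u_i(a,\omega)$.

\head{Direct communication.} The sender picks a message in a set $M$, and the
receiver sees it and acts. Strategies are kernels $\Omega\to\Delta(M)$ and
$M\to\Delta(A)$. The \emph{outcome} of a strategy profile is the law of
$(\omega,a)$.

\head{Communication on a network.} Now $S$ and $R$ are non-adjacent nodes of a
finite undirected graph $\mathcal N$, whose other nodes are the
intermediaries.\footnote{If $S$ and $R$ are adjacent, they can simply play the
direct game on their link.} A \emph{mechanism} specifies a message set
$\mathcal M_{iN}$ for each player $i$ and each non-empty set $N$ of his neighbors.
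These sets depend neither on the stage nor on the history. At each of finitely
many stages, simultaneously, each player $i$ chooses an element of each
$\mathcal M_{iN}$, and all members of $N$ observe it. We say that he
\emph{broadcasts} it to $N$. The receiver may instead take an action, which ends
the game; if he never does, all payoffs are $-\infty$. A (behavioral) strategy
conditions on the messages the player has sent and received and, for the sender,
on his private information.

\head{Deviations.} Given a profile $\sigma$, let $\Sigma(\sigma)$ be the set of
profiles $\sigma'$ for which there are intermediaries $i_1,i_2,\dots$ such that,
at each stage $t$, every player other than $i_t$ uses his stage-$t$ rule from
$\sigma$. Define $\Sigma^*(\sigma)$ in the same way, except that $i_t$ may be any
player, subject to $i_1\neq S$.

\begin{definition}
Direct communication is \emph{robustly implementable} on $\mathcal N$ if some
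mechanism has the following property. For every direct game, every Nash
equilibrium outcome $\mu$ of that game, and all payoff functions of the
intermediaries, the game on the network has a Nash equilibrium $\sigma$ such that
every $\sigma'\in\Sigma(\sigma)$ has outcome $\mu$.
\end{definition}

\subsection{Discussion}
The condition $i_1\neq S$ makes explicit an exception that LRV state in words in
their Sections 3.1 and 3.2. Without it, the sender could behave from start to
finish as if he held another message, and no protocol could recover the true one.

The mechanism is ours to choose. LRV keep unused channels open and have the
players babble on them. We close these channels by making their message sets
singletons, and we rely on this in Lemma \ref{lem1}.

\section{The results}

Proofs are in the Appendix. Two paths from $S$ to $R$ are \emph{disjoint} if they
share no intermediary.

\subsection{The main result}

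\begin{theorem}[LRV]\label{th1}
Direct communication is robustly implementable on $\mathcal N$ if and only if two
disjoint paths join $S$ to $R$.
\end{theorem}

If no intermediary can affect what the receiver learns, then the intermediaries
are indifferent, and the sender and the receiver face the incentives of the direct
game. The substance of Theorem \ref{th1} is therefore a statement about
transmitting a message.

\subsection{Strong reliability}
Suppose that the sender's private information is a message $m\in M$, where $M$ has
at least two elements, and that there are no actions. A \emph{protocol} consists
of a mechanism, a number of stages and a strategy profile $\sigma$. A
\emph{decoding rule} maps the receiver's final history to $M$.

\begin{definition}
Transmission is \emph{strongly reliable} on $\mathcal N$ if there are a protocol
and a decoding rule such that, for every $m\in M$ and every
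$\sigma'\in\Sigma^*(\sigma)$, the receiver decodes $m$ with probability one.
\end{definition}

\begin{theorem}[LRV]\label{th2}
Transmission is strongly reliable on $\mathcal N$ if and only if two disjoint
paths join $S$ to $R$.
\end{theorem}

The following table summarizes the proof of sufficiency. The receiver keeps three
counts, with weights $2$, $1$ and $2$. Each entry is the loss charged to one
deviation in the lead of the true message over a given rival.

\begin{center}
\medskip
\begin{tabular}{l|ccc|c}
 & left ballots & right ballots & certified ballots & weighted\\
Deviation & (weight 2) & (weight 1) & (weight 2) & total\\ \hline
tampering with a key & 1 & 0 & 1 & 4\\
any other on the left & 2 & 0 & 0 & 4\\
any on the right & 0 & 2 & 1 & 4
\end{tabular}
\medskip
\end{center}

A ballot that changes sides costs $2$, and a ballot that is merely lost costs $1$.
The $1$ in the first column arises because a left intermediary cannot alter a key
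and pass on a false ballot in the same move. The $1$'s in the third column arise
because it takes two deviations to certify a false ballot: one to compromise the
key and one to change the ballot.

\section{Concluding remarks}

It matters that the keys come from the receiver, because a player who chooses his
own key can use it to leak an earlier one. Consider the six-stage illustration in
Section 3.2 of LRV, with one intermediary on each path. There, each report carries
a key chosen by its author, and the sender publishes the key of every false
report. If the two intermediaries never agree, the receiver accepts a report made
three times by one of them, unless the other quotes the key of its first
occurrence in time. Let intermediary 2 report $m'\neq m$ at stages 2, 4 and 6, and
let intermediary 1 do so at stages 3 and 5, reusing at stage 3 his key from stage
2. The sender publishes this key at stage 4, and intermediary 2 can quote it at
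stage 6 against the truthful report of stage 2. Both triples are then rejected,
and the rule returns no message. The proof of LRV's Lemma 2 likewise takes for
granted that a key stays with those who first heard it. Our Lemma \ref{lem1}
allows deviators to encode anything they know in their messages.

We have not revisited LRV's separate result on mediated communication, nor their
discussion of refinements of Nash equilibrium.

\appendix
\section*{Appendix}

We prove sufficiency in Theorem \ref{th2}, then sufficiency in Theorem \ref{th1},
and finally necessity in both. We use three textbook facts. In the first two, $X$
is a non-empty complete separable metric space.

\begin{itemize}
\item[(F1)] There are measurable maps $e:X\to[0,1]$ and $g:[0,1]\to X$ such that
$g\circ e$ is the identity (by the Borel isomorphism theorem; Kechris, 1995,
Theorem 15.6).
\item[(F2)] For every kernel $q:Y\to\Delta(X)$, there is a measurable map
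$\varphi:Y\times[0,1]\to X$ such that $\varphi(y,\xi)$ has law $q(y)$ when $\xi$
is uniform (Kallenberg, 2002, Lemma 3.22). So we may view a player's choice at a
stage as a function of his information and of a random \emph{seed}, with seeds
independent across players and stages.
\item[(F3)] If two non-adjacent nodes are not joined by two disjoint paths, then
some set of at most one other node meets every path between them (Menger, 1927).
\end{itemize}

\section{Proof of Theorem \ref{th2}: sufficiency}\label{appA}

By (F1), we may take $M=[0,1]$: the sender transmits $e(m)$, and the receiver
applies $g$ to what he decodes.

The two paths form a circle. Number its nodes $0,1,\dots,n-1$ in order, with $R=0$
and $S=k$, so that $2\le k\le n-2$. Players $1,\dots,k-1$ are the \emph{left}
intermediaries, and players $k+1,\dots,n-1$ are the \emph{right} intermediaries.
Put $Q=4n-3$. The protocol has $T=Q+n-1$ stages.

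\subsection{The communication protocol}
A \emph{key} is a pair $\kappa=(x,y)\in[0,1]^2$. The \emph{tag} of $v\in[0,1]$
under $\kappa$ is
\[
f(\kappa,v)=x+vy \bmod 1 .
\]

\head{The message space.} Each player on the circle has one audience. The table
shows what he sends to it at stage $t$, where $\bot$ is a blank ballot. All other
message sets are singletons, so players off the circle play no role.

\begin{center}
\medskip
\begin{tabular}{lll}
Player & Audience & Message\\ \hline
receiver & $\{1\}$ & a key $\kappa_0^t$\\
left $p$ & $\{p-1,p+1\}$ & a key $\kappa_p^t$ and a ballot
$b_p^t\in[0,1]\cup\{\bot\}$\\
sender & $\{k-1,k+1\}$ & a number $z_k^t\in[0,1]$\\
right $p$ & $\{p+1 \bmod n\}$ & a number $z_p^t\in[0,1]$ and a ballot
$b_p^t\in[0,1]$
\end{tabular}
\medskip
\end{center}

These symbols always denote the messages actually sent. The \emph{checked ballot}
of a left intermediary $p$ is
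\[
\hat b_p^t=\begin{cases}
b_p^t & \text{if } t\geq2 \text{ and } \kappa_p^t=\kappa_{p-1}^{t-1},\\
\bot & \text{otherwise.}
\end{cases}
\]
Player $p-1$ can compute it, since he sent $\kappa_{p-1}^{t-1}$ and hears $p$'s
broadcast.

\head{The strategies.} At every stage, the receiver sends a fresh, uniformly
distributed key. At stage 1, the sender broadcasts $m$, so that $k-1$ and $k+1$
know it, and the intermediaries send arbitrary fixed messages. At every stage
$t\ge2$, the rules are:
\begin{align*}
\text{left } p:&\quad \kappa_p^t=\kappa_{p-1}^{t-1}, &
b_p^t&=\begin{cases} m&\text{if }p=k-1,\\
\hat b_{p+1}^{t-1}&\text{otherwise;}\end{cases}\\
\text{sender}:&\quad z_k^t=f(\kappa_{k-1}^{t-1},m);\\
\text{right } p:&\quad z_p^t=z_{p-1}^{t-1}, &
b_p^t&=\begin{cases} m&\text{if }p=k+1,\\
b_{p-1}^{t-1}&\text{otherwise.}\end{cases}
\end{align*}

\head{The decoding rule.} Write $(p,t)$ for the move of player $p$ at stage $t$.
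For each $s=1,\dots,Q$, we follow two chains of moves.
\begin{itemize}
\item \emph{Descent} $s$ consists of the moves $(p,s+k-p)$ for $p=k-1,\dots,1$. It
delivers the left ballot $\ell_s=\hat b_1^{s+k-1}$.
\item \emph{Lap} $s$ consists of the moves $(p,s+p)$ for $p=0,\dots,n-1$. It
delivers the right ballot $r_s=b_{n-1}^{s+n-1}$ and the number
$w_s=z_{n-1}^{s+n-1}$. The ballot $r_s$ is \emph{certified} if
$w_s=f(\kappa_0^s,r_s)$.
\end{itemize}
For $v\in[0,1]$, let $\Nl(v)$, $\Nr(v)$ and $\Nc(v)$ be the numbers of left
ballots, right ballots and certified right ballots equal to $v$. The receiver
decodes the $v$ with the highest score
\[
W(v)=2\Nl(v)+\Nr(v)+2\Nc(v),
\]
and decodes $0$ if there is a tie. Only the finitely many values he has received
can score, so this rule is measurable.

\subsection{Two properties of the protocol}
Fix $m$ and $\sigma'\in\Sigma^*(\sigma)$, with deviators $i_1,\dots,i_T$. Call the
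move $(i_t,t)$ a \emph{fault} if $i_t$ is on the circle, whatever he sends. Every
other move follows the protocol. We sort the faults into three kinds:
\begin{itemize}
\item a \emph{key fault} is a fault of the sender, a fault of the receiver, or a
fault $(p,t)$ of a left intermediary with $t\geq 2$ and
$\kappa_p^t\ne\kappa_{p-1}^{t-1}$;
\item a \emph{left fault} is any other fault of a left intermediary;
\item a \emph{right fault} is a fault of a right intermediary.
\end{itemize}
Let $\alpha$, $\beta$ and $\gamma$ be their respective numbers. In every play,
$\alpha+\beta+\gamma\le T$.

The first property is that a false ballot cannot be certified without a key fault
in its own lap. A key may well leak through other moves. But the lap advances one
node per stage, so the leak never catches up with it.

\begin{lemma}\label{lem1}
With probability one, every lap that delivers a certified ballot other than $m$
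contains a key fault.
\end{lemma}

\begin{proof}
Fix $s$. If $(0,s)$ is a fault, there is nothing to prove. Otherwise, the key
$\kappa=\kappa_0^s=(x,y)$ is a fresh uniform draw, which we take as the seed of
that move. Let $\xi$ be the collection of all other seeds. It is independent of
$\kappa$.

Call a move $(p,t)$ \emph{early} if $t-p<s$. By the choice of audiences, a player
making the move $(p,t)$ has observed only moves $(q,t')$ with $t'\le t-1$ and
$q\ge p-1$. (In particular, player $n-1$ does not hear the receiver.) For these
moves, $t'-q\le t-p$, with equality only if $(q,t')=(p-1,t-1)$. This has two
consequences. First, early moves observe only early moves. Since $(0,s)$ is not
early, induction on $t$ shows that their messages are functions of $\xi$. Second,
for $p>k$, the move $(p,s+p)$ observes only early moves and the preceding move of
lap $s$. By induction on $p=k+1,\dots,n-1$, there is thus a measurable map $G$
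such that, in every play,
\[
(r_s,w_s)=G(z_k^{s+k},\xi).
\]

Put $z=f(\kappa,m)$ and $(v,w)=G(z,\xi)$. If lap $s$ contains no key fault, then
$\kappa$ reaches the sender unchanged and he sends $z_k^{s+k}=z$, so that
$(r_s,w_s)=(v,w)$. It is therefore enough to show that the event
\[
v\neq m\quad\text{and}\quad w=f(\kappa,v)
\]
has probability zero. Given $(y,\xi)$, the number $z=x+my\bmod 1$ is uniform.
Hence $y$ is independent of $(z,\xi)$. Given $(z,\xi)$, the numbers $v$ and $w$
are fixed, and the event requires $v\ne m$ and $(v-m)y\equiv w-z \pmod 1$. At most
finitely many $y\in[0,1]$ satisfy this, and $y$ is uniform.
\end{proof}

The second property bounds the damage done to each count.

\begin{lemma}\label{lem2}
With probability one, for every $v\in[0,1]\setminus\{m\}$,
\begin{align}
\Nl(m)-\Nl(v)&\ge Q-\alpha-2\beta,\label{e1}\\
\Nr(m)-\Nr(v)&\ge Q-2\gamma,\label{e2}\\
\Nc(m)-\Nc(v)&\ge Q-\alpha-\gamma.\label{e3}
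\end{align}
\end{lemma}

\begin{proof}
Consider a play in which the conclusion of Lemma \ref{lem1} holds. Each left-hand
side is a sum of $Q$ terms in $\{1,0,-1\}$, one per descent in \eqref{e1} and one
per lap in \eqref{e2} and \eqref{e3}. The descents are pairwise disjoint, and so
are the laps. So, within each inequality, no fault is charged twice.

A descent without faults passes every check, delivers $m$ and contributes $1$. If
a descent has faults and the last one is a key fault, the checked ballot of that
move is $\bot$. The remaining moves forward $\bot$, and the descent contributes
$0$. Any other descent contains a left fault and contributes at least $-1$. This
gives \eqref{e1}.

A lap without right faults delivers $r_s=m$ and contributes $1$ to \eqref{e2}.
Any other lap contributes at least $-1$. This gives \eqref{e2}.

A lap with neither key faults nor right faults delivers $m$, certified, and
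contributes $1$ to \eqref{e3}. A lap that contributes $-1$ contains both a right
fault, since $r_s\ne m$, and a key fault, by Lemma \ref{lem1}. This gives
\eqref{e3}.
\end{proof}

Add \eqref{e1}, \eqref{e2} and \eqref{e3} with weights $2$, $1$ and $2$. With
probability one, for every $v\ne m$,
\[
W(m)-W(v)\;\ge\;5Q-4(\alpha+\beta+\gamma)\;\ge\;5Q-4T\;=\;Q-4(n-1)\;=\;1 .
\]
The receiver therefore decodes $m$. \qed

\section{Proof of Theorem \ref{th1}: sufficiency}

Use the mechanism of Appendix \ref{appA}, with one more stage for the receiver to
act. It depends only on the network. Let $(\sigma^*,\tau^*)$ be an equilibrium of
a direct game, with message set $M$ and outcome $\mu$. Take $e$ and $g$ from (F1)
with $X=M$.

Define $\sigma$ as follows. At stage 1, the sender draws $m$ from
$\sigma^*(\omega)$ and broadcasts $e(m)$. All players follow the protocol, the
message to be transmitted being the number $\theta$ that the sender actually
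broadcast at stage 1. At stage $T+1$, the receiver decodes a number $\hat\theta$
and draws his action from $\tau^*(g(\hat\theta))$.

Consider either a profile in $\Sigma(\sigma)$ or a unilateral deviation of the
sender. Conditional on $(\omega,\theta)$, the first $T$ stages are a run of the
protocol with message $\theta$, with at most one deviator per stage and a correct
opening broadcast. By Appendix \ref{appA}, $\hat\theta=\theta$ almost surely. So,
given $(\omega,\theta)$, the action has law $\tau^*(g(\theta))$.

Under every profile in $\Sigma(\sigma)$, we have $g(\theta)=m$, and the outcome is
$\mu$. In particular, no intermediary gains by deviating, whatever his payoffs.

If the sender deviates, he obtains the same outcome as by sending $g(\theta)$
against $\tau^*$ in the direct game. This is not profitable.

Finally, let the receiver deviate. We may assume that he acts almost surely, since
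he otherwise gets $-\infty$. The other players' behavior depends on $\omega$ only
through $m$. The law of his action given $(\omega,m)$ is therefore $\tau(m)$ for
some kernel $\tau:M\to\Delta(A)$. He obtains the outcome of $(\sigma^*,\tau)$ in
the direct game, which is not profitable either. Hence $\sigma$ is a Nash
equilibrium. \qed

\section{Proof of necessity in Theorems \ref{th1} and \ref{th2}}

For Theorem \ref{th2}, label two distinct messages $0$ and $1$. Call the sender's
message the \emph{input} and the decoded message the \emph{output}. For Theorem
\ref{th1}, take $\Omega=M=A=\{0,1\}$, a uniform prior,
$u_S=u_R=\mathbf 1\{a=\omega\}$ and the truthful equilibrium. Call $\omega$ the
input and $a$ the output. In either case, the property in the theorem provides a
profile $\sigma$ such that, for both inputs and all $\sigma'\in\Sigma(\sigma)$,
the output almost surely equals the input.

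Suppose that there are no two disjoint paths. By (F3), the nodes split into three
sets $D\ni R$, $E\ni S$ and $C$, with $|C|\le1$ and no link between $D$ and $E$.
If $C$ is empty, the law of the output does not depend on the input, a
contradiction. So let $C=\{c\}$.

For each list $\xi$ of seeds for the players in $E\cup\{c\}$, define a pure
strategy $\sigma_c^\xi$ as follows. Player $c$ simulates the players in
$E\cup\{c\}$ following $\sigma$, with input $0$ and seeds $\xi$. He feeds the
simulation with the real messages he receives from $D$, ignores the real messages
from $E$, and sends what his simulated self sends. The profile
$(\sigma_c^\xi,\sigma_{-c})$ is in $\Sigma(\sigma)$. So, when the true input is
$1$, the output is almost surely $1$, for every $\xi$.

Now draw $\xi$ at random. The real players in $D$ and the simulated players in
$E\cup\{c\}$ then generate exactly a play of $\sigma$ with input $0$, so the
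output is almost surely $0$. By Fubini's theorem, this is a contradiction. \qed

\end{document}
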